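\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{assumption}[equation]{Assumption}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\Coord}{\mathcal{C}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\firsteigen}{\mathcal{E}_{\sigma_1}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Boundary Signs of Steklov Eigenfunctions]{On Boundary Signs of Steklov Eigenfunctions for Symmetric Free Boundary Minimal Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the Kusner-McGrath theorem that an antipodally symmetric, embedded free boundary minimal annulus in $\B^3$ is the critical catenoid. The proof does not use the two-piece property, the radial graph theorem, the structure of nodal sets, or the Fraser-Schoen characterization of the critical catenoid. The same lemmas shorten the proof of their theorem that the coordinate functions span the first Steklov eigenspace on surfaces with suitable reflection symmetries.
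\end{abstract}
\maketitle

\section{Introduction}

The uniqueness theory of free boundary minimal surfaces in the unit ball $\B^3$ begins with Nitsche's theorem \cite{Nitsche} that every such disk is flat. Fraser-Li \cite{FraserLi} conjectured that the only embedded annulus is the \emph{critical catenoid}
\[
(t,\theta)\mapsto \frac{(\cosh t\cos\theta,\ \cosh t\sin\theta,\ t)}{\sqrt{\cosh^2T+T^2}},
\qquad |t|\le T,\qquad T\tanh T=1 .
\]
Fraser-Schoen \cite{FraserSchoen} reduced the conjecture to showing that the first Steklov eigenvalue $\sigma_1$ is $1$. McGrath \cite{McGrath} did this for annuli with three orthogonal mirror planes, and Kusner-McGrath needed only one symmetry:

\begin{theorem}[{\cite[Theorem 1.1]{KM}}]
\label{Tcc}
If $A\subset\B^3$ is an embedded free boundary minimal annulus and $A=-A$, then $A$ is congruent to the critical catenoid.
\end{theorem}

Their proof starts from the two-piece property of Lima-Menezes \cite{LM}, which rests on geometric measure theory. It deduces that $A$ is a radial graph, analyzes nodal lines to get $\sigma_1=1$, and then invokes the Fraser-Schoen theorem. Seo \cite{Seo} later treated other symmetries.

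The full conjecture was settled in 2026 by Parise-Zhu \cite{PZ} and, independently, by Chodosh-Gianocca \cite{CG}, who prove $\sigma_1=1$ for all embedded surfaces of genus zero. The proof in \cite{PZ} also begins with the radial graph theorem and ends with the Fraser-Schoen theorem. We use none of these results to prove Theorem \ref{Tcc}, and we make no claim about annuli without symmetry.

\subsection*{Brief discussion of the results}

We reprove both principal theorems of \cite{KM} under their original hypotheses. The first is Theorem \ref{Tcc}. Its proof needs only textbook facts: the uniformization of annuli, the holomorphicity of the Hopf differential, the Jordan curve theorem, and basic elliptic theory.

The second is Theorem \ref{Tgroup}, which is \cite[Theorem 5.2]{KM}. For certain symmetric surfaces of arbitrary genus, it identifies the first Steklov eigenspace $\firsteigen$ with the span $\Coord$ of the coordinate functions. For groups generated by mirror reflections, we add only standard facts about chambers. For the groups $2{*}m$ we quote the two-piece property once, for the single function $x_3$, as \cite{KM} also does.

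\subsection*{Brief discussion of the methods}

On the annulus we minimize the Steklov quotient among \emph{odd} functions only. A minimizer changes sign at most twice on a boundary circle. That circle is convex, so a linear function has the same signs, and the minimum is therefore $1$. Now rotate the conformal parameter of the annulus. The rotated coordinate functions are still odd and have the same total energy and boundary norm, so they are minimizers too. This forces the conformal factor to be constant along the boundary, and the parametrization can be written down.

Matching the boundary signs of an eigenfunction and a linear function is the idea of \cite[Lemma 2.3, Proposition 2.10]{KM}. It also resembles Herglotz's proof of the four-vertex theorem. The use of the Hopf differential goes back to \cite{Nitsche}, and its combination with Fenchel's theorem to get convexity appears in \cite{Souam}. Our rotation is a finite version of the angular derivative in \cite{FraserSchoen}, and is in the spirit of Montiel-Ros \cite{MontielRos} on tori. That a round boundary circle forces the critical catenoid was known \cite{KapLi}. The simplification comes from staying within the odd functions. There convexity is the only geometric input, and the rotated functions are admissible without any correction.

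For Theorem \ref{Tgroup} we keep the strategy of \cite{ChoeSoret, McGrath, KM}. We replace the regularity theory of nodal sets, the auxiliary index-two subgroups, and the splitting of $\firsteigen$ by an argument about one function and its signs on the boundary of a polygon.

\section{The Steklov Problem and Boundary Signs}
\label{Ssteklov}

Throughout, $\Sigma$ is a smooth, compact, connected Riemannian surface with nonempty boundary and outward unit conormal $\eta$. For $f,g\in H^1(\Sigma)$ put
\[
Q_\sigma(f,g)=\int_\Sigma\langle\nabla f,\nabla g\rangle-\sigma\int_{\partial\Sigma}fg,
\qquad Q_\sigma(f)=Q_\sigma(f,f).
\]
A \emph{Steklov eigenfunction} with eigenvalue $\sigma$ is a function $u\ne0$ with $Q_\sigma(u,\cdot)=0$. Equivalently, $u$ is smooth and harmonic, and $\partial_\eta u=\sigma u$ on $\partial\Sigma$. On a free boundary minimal surface in $\B^3$, the position vector is harmonic and equals $\eta$ along the boundary. So every nonzero element of the space $\Coord$ of restrictions of linear functions is an eigenfunction with eigenvalue $1$.

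\begin{lemma}
\label{Lsign}
If two eigenfunctions satisfy $u\varphi\ge0$ on $\partial\Sigma$, then $\int_{\partial\Sigma}u\varphi>0$ and their eigenvalues are equal.
\end{lemma}
\begin{proof}
An eigenfunction cannot vanish on an open boundary arc: its holomorphic differential would vanish there too, and hence everywhere. So $u\varphi>0$ somewhere on $\partial\Sigma$. If the eigenvalues are $\sigma$ and $\tau$, then
$(\sigma-\tau)\int_{\partial\Sigma}u\varphi=Q_\tau(\varphi,u)-Q_\sigma(u,\varphi)=0$.
\end{proof}

\subsection*{Minimizers and their nodal domains}

Let $\Fcal\subset H^1(\Sigma)$ be one of the following spaces:
\begin{enumerate}[label=(\alph*)]
\item the functions with $\int_{\partial\Sigma}f=0$;
\item the \emph{odd} functions, $f\circ\alpha=-f$, for a nontrivial isometric involution $\alpha$.
\end{enumerate}
Let $\sigma$ be the infimum of $\int_\Sigma|\nabla f|^2/\int_{\partial\Sigma}f^2$ over $\Fcal$. It is attained because the trace map is compact. In case (a) it is $\sigma_1$, and its eigenspace is $\firsteigen$. In either case $Q_\sigma\ge0$ on $\Fcal$, and
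\begin{equation}
\label{Emin}
f\in\Fcal,\quad Q_\sigma(f)=0\quad\Longrightarrow\quad Q_\sigma(f,\cdot)=0 .
\end{equation}
Indeed, $Q_\sigma(f,\cdot)$ vanishes on $\Fcal$ by the Cauchy-Schwarz inequality. It also vanishes on a complement of $\Fcal$, namely the constants in case (a) and the even functions in case (b).

Courant's argument applies to both spaces.

\begin{lemma}
\label{Lcourant}
If $u\in\Fcal$ is an eigenfunction with this least eigenvalue $\sigma$, then $\{u>0\}$ and $\{u<0\}$ are connected, and both meet $\partial\Sigma$.
\end{lemma}
\begin{proof}
Both sets meet $\partial\Sigma$ because $u|_{\partial\Sigma}$ is nonzero and has mean zero. Let $D$ be a component of $\{u>0\}$. Put $D'=\{u<0\}$ in case (a) and $D'=\alpha(D)$ in case (b). For a suitable $c\ge0$, the function $v=u\one_D+c\,u\one_{D'}$ lies in $\Fcal$.

For $E=D$ or $D'$, the function $u\one_E$ is Lipschitz with gradient $\one_E\nabla u$ almost everywhere, so $Q_\sigma(u\one_E)=Q_\sigma(u,u\one_E)=0$. As $D$ and $D'$ are disjoint, $Q_\sigma(v)=0$, and $v$ is harmonic by \eqref{Emin}. Since $v=u$ on $D$, unique continuation gives $v=u$ everywhere. Thus $\{u>0\}=D$. The same applies to $-u$.
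\end{proof}

\subsection*{Signs on a boundary circle}

\begin{lemma}
\label{Larcs}
Let $\Gamma$ be a boundary circle of a closed disk or annulus $M$. Let $u$ be continuous on $M$, with $\{u>0\}$ and $\{u<0\}$ connected. If $u$ takes both signs on $\Gamma$, then two points divide $\Gamma$ into an arc where $u\ge0$ and an arc where $u\le0$.
\end{lemma}
\begin{proof}
Regard $M$ as a subset of a closed disk bounded by $\Gamma$. The signs of $u$ cannot alternate at four cyclically ordered points of $\Gamma$. Otherwise a path in $\{u>0\}$ joining the positive pair would meet a path in $\{u<0\}$ joining the negative pair.

Now remove from $\Gamma$ a point where $u<0$, and let $I$ be the smallest closed subinterval of the remainder containing $\Gamma\cap\{u>0\}$. Then $u\le0$ on $\Gamma\setminus I$. A negative point in $I$ would produce four alternating signs, so $u\ge0$ on $I$.
\end{proof}

\section{On Antipodally Symmetric Annuli in the Ball}

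\subsection*{Convexity of the boundary}

The next lemma is classical (see \cite{Fenchel}). We include a proof for completeness.

\begin{lemma}
\label{Lconvex}
Let $\Gamma\subset\Sph^2$ be a smooth simple closed curve with nowhere vanishing geodesic curvature. Then some linear function is positive on $\Gamma$. Moreover, for any distinct $p,q\in\Gamma$, some linear function is positive on one arc of $\Gamma\setminus\{p,q\}$ and negative on the other.
\end{lemma}
\begin{proof}
Let $U$ be the side of $\Gamma$ toward which it curves. A tangent great circle leaves $\overline U$ immediately in both directions, so
\begin{equation}
\label{Etouch}
\text{a geodesic arc in $\overline U$ can meet $\Gamma$ only at its endpoints.}
\end{equation}
In particular, a limit of geodesic arcs in $U$ lies in $U$ whenever its endpoints do.

Fix $x\in U$. No half great circle from $x$ to $-x$ lies in $U$. If one did, those that do would form an open and closed subset of all of them, giving $U=\Sph^2$. It follows that the points joined to $x$ by a geodesic arc in $U$ of length less than $\pi$ form an open and closed subset of $U$, which must be all of $U$. So the cone over $\overline U$ is convex.

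If $\pm y\in\overline U$, then the half great circle from $y$ to $-y$ through any other point of $\Gamma$ lies in $\overline U$, contrary to \eqref{Etouch}. The cone therefore contains no line, and some linear function $\ell$ is positive on $\overline U$. Central projection to the plane $\{\ell=1\}$ takes $\Gamma$ to a convex curve, which contains no segment by \eqref{Etouch}. The line through the images of $p$ and $q$ thus strictly separates the images of the two arcs. The plane through this line and the origin gives the second linear function.
\end{proof}

Let $A$ be as in Theorem \ref{Tcc}. Choose a conformal diffeomorphism
\[
X:[-T,T]\times\R/2\pi\Z\to A ,
\]
and use it to identify $A$ with the cylinder. The map $X$ is harmonic. Let $\Gamma$ be the boundary circle $t=T$, and let $\lambda(\theta)=|X_\theta(T,\theta)|$. The free boundary condition says
\begin{equation}
\label{Efb}
X_t=\lambda X\quad\text{on }\Gamma .
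\end{equation}

\begin{lemma}
\label{Lparam}
The following hold:
\begin{enumerate}[label=\emph{(\roman*)}]
\item the geodesic curvature of $\Gamma$ in $\Sph^2$ is $c/\lambda^2$ for a constant $c\neq0$;
\item $X(-t,\theta+\pi)=-X(t,\theta)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $N$ be a unit normal to $A$. The Hopf function $X_{\theta\theta}\cdot N+iX_{t\theta}\cdot N$ is holomorphic in $t+i\theta$. Differentiating \eqref{Efb} in $\theta$ shows that $X_{t\theta}$ is tangent to $A$ along $\Gamma$, and the same holds on the other boundary circle. So the Hopf function is real on $\partial A$, and hence is a real constant $c$. If $c=0$, then $A$ lies in a plane. That plane contains the origin by \eqref{Efb}, so both boundary curves are the same great circle, which is absurd. Along $\Gamma$, the vector $N$ is a unit normal to $\Gamma$ in $\Sph^2$. This proves (i).

Let $\alpha$ be the involution of the cylinder induced by the antipodal map. By Lemma \ref{Lconvex} we have $-\Gamma\ne\Gamma$, so $\alpha$ exchanges the boundary circles. The harmonic functions $t\circ\alpha$ and $-t$ then agree on the boundary, and so everywhere. Since $\alpha$ is conformal, $\alpha(t,\theta)=(-t,\theta_0\pm\theta)$. Every fixed point of $\alpha$ is mapped by $X$ to the origin, so there is at most one. The only involution of this form with fewer than two fixed points is $(-t,\theta+\pi)$.
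\end{proof}

\subsection*{Odd functions and rotations}

\begin{prop}
\label{Podd}
The least Steklov eigenvalue among antipodally odd functions on $A$ is $1$. In particular, $Q_1\ge0$ on odd functions.
\end{prop}
\begin{proof}
Let $u$ be an odd eigenfunction with the least eigenvalue. By Lemmas \ref{Lcourant} and \ref{Larcs}, either $u$ does not change sign on $\Gamma$, or $\Gamma$ consists of an arc where $u\ge0$ and an arc where $u\le0$. In both cases Lemma \ref{Lconvex} gives a nonzero $\varphi\in\Coord$ with $u\varphi\ge0$ on $\Gamma$. The product $u\varphi$ is even, so $u\varphi\ge0$ on all of $\partial A$. By Lemma \ref{Lsign}, the eigenvalue of $u$ is $1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tcc}]
For $s\in\R$ put $X^s(t,\theta)=X(t,\theta+s)$. The components of $X^s$ are odd by Lemma \ref{Lparam}(ii). The Dirichlet integral is conformally invariant, so $X^s$ and $X$ have the same energy. Also $|X^s|=|X|=1$ on $\partial A$. Therefore
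\[
\sum_{i=1}^3Q_1(X^s_i)=\sum_{i=1}^3Q_1(X_i)=0 .
\]
By Proposition \ref{Podd} each term on the left is zero, so \eqref{Emin} gives $\partial_\eta X^s=X^s$. That is, $X^s_t=\lambda(\theta)X^s$ on $\Gamma$. But \eqref{Efb} gives $X^s_t=\lambda(\theta+s)X^s$ there. Hence $\lambda$ is constant.

By Lemma \ref{Lparam}(i), $\Gamma$ is a round circle which is not a great circle, and $X$ traverses it once at constant speed. After an orthogonal transformation, Lemma \ref{Lparam}(ii) yields $X(\pm T,\theta)=(r\cos\theta,r\sin\theta,\pm h)$ with $r,h>0$. Since $X$ is harmonic,
\[
X(t,\theta)=\Big(\frac{r\cosh t}{\cosh T}\cos\theta,\ \frac{r\cosh t}{\cosh T}\sin\theta,\ \frac{ht}{T}\Big).
\]
Conformality at $t=0$ gives $r/\cosh T=h/T$, and \eqref{Efb} gives $\tanh T=\lambda=1/T$. As $r^2+h^2=1$, this is the critical catenoid.
\end{proof}

\begin{remark}
The equality $\firsteigen(A)=\Coord(A)$ of \cite{KM} now follows by separating variables. The eigenvalues are $0$ and $1$, each once, and $kT\tanh kT$ and $kT\coth kT$ for $k\ge1$, each twice. The least positive one is $1$, with multiplicity three.
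\end{remark}

\section{Results for Reflection Groups}

\subsection*{Symmetry groups and labeled polygons}

We consider two kinds of finite groups $G\subset O(3)$. In the first, $G$ is generated by reflections in planes, and we put $H=G$. In the second, $G=2{*}m$ with $m\ge2$. This group is generated by $H={*}mm$, whose $m$ mirrors meet at equal angles along the $x_3$-axis, and by the halfturn $R$ about a horizontal line $L$ midway between two adjacent mirrors. It contains $H$ with index two.

Let $K$ be a closed chamber of $H$. When $G=2{*}m$, take it to be a wedge bisected by $L$, so that $R(K)=K$. We use the following standard facts \cite[Chapter 1]{Humphreys}. Each $H$-orbit meets $K$ exactly once. The reflections in the walls of $K$ form a minimal generating set for $H$. The stabilizer of a point of $K$ is generated by the reflections in the walls containing it.

Let $\Sigma\subset\B^3$ be an embedded $G$-invariant free boundary minimal surface, and write $\pi_G$ and $\pi_H$ for the quotient maps. Then $\pi_H(\Sigma)$ is identified with $S=\Sigma\cap K$.

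\begin{definition}[{\cite[Definition 2.5]{KM}}]
Let the cyclically ordered edges $e_1,\dots,e_n$ of a polygon carry labels. The labeling is \emph{reducible} if, for some $i\le j$, every label occurs in both of the chains $e_i,\dots,e_j$ and $e_j,\dots,e_n,e_1,\dots,e_i$. Otherwise it is \emph{irreducible}.
\end{definition}

\begin{assumption}
\label{Ag}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item If $G=2{*}m$, then $S$ is simply connected and $L\cap S$ separates $S$.
\item $P=\pi_G(\Sigma)$ is a polygon, and the following labeling is irreducible. One label marks the edges in $\pi_G(\partial\Sigma)$. If $G=H$, there is a further label for each wall of $K$, marking the edges in that wall. If $G=2{*}m$, there is one further label for the image of the mirrors and one for the image of $L$.
\end{enumerate}
\end{assumption}

This is \cite[Assumption 5.1]{KM}. If $G=H$ and walls with conjugate reflections are given the same label, the hypothesis only becomes stronger, because merging labels preserves reducibility. So that reading is covered as well.

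\begin{lemma}
\label{Lwalls}
Suppose Assumption \ref{Ag} holds and $\Sigma$ is not flat.
\begin{enumerate}[label=\emph{(\roman*)}]
\item If $G=2{*}m$, then $S\setminus L$ has two components, which $R$ exchanges.
\item If $\Omega\subset\Sigma$ is open, connected, $G$-invariant, and meets $\partial\Sigma$, then $\pi_G(\Omega)$ contains an interior point of an edge with any given label.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\Sigma$ is embedded and lies in no mirror, it crosses each mirror orthogonally. So $S$ is a surface with corners, bounded by curves in $\partial\Sigma$ and in the walls of $K$.

(i) No finite set separates the disk $S$. Hence the fixed set $\Sigma\cap L$ of the isometric involution $R|_\Sigma$ contains a curve across which $R$ acts as a reflection. Such a curve is closed or ends on $\partial\Sigma$, so it is the whole diameter $L\cap\B^3$. The radius $L\cap S$ is then a crosscut of $S$, and $R$ exchanges its two sides.

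(ii) By the above, each set defining a label is the union of the edges with that label. As $\pi_G(\Omega)$ is open, it suffices to show that it meets each such set. It meets $\pi_G(\partial\Sigma)$ by hypothesis.

Suppose $G=2{*}m$. The set $\Omega$ meets each mirror, being connected and symmetric about it. The set $\Omega\cap S=\pi_H(\Omega)$ is connected and $R$-invariant, so it meets $L$ by (i).

Suppose $G=H$ and $\Omega$ misses a wall $F$ of $K$. Let $\rho$ be the reflection in $F$, and let $H'$ be generated by the reflections in the other walls, so that $\rho\notin H'$. The closed set $H'K$ is a neighborhood of every point of $H'(K\setminus F)$. So $\Omega\cap H'K$ is nonempty, open, and closed in $\Omega$, whence $\Omega\subset H'K$. But $\Omega$ contains a point $x$ interior to $K$, and $\rho x\in\Omega\setminus H'K$, a contradiction.
\end{proof}

\subsection*{The first eigenspace}

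For $G=2{*}m$ we use the two-piece property \cite[Theorem A]{LM}: \emph{if $\Sigma\subset\B^3$ is a compact embedded free boundary minimal surface and $\varphi\in\Coord$ is nonzero, then $\{\varphi>0\}$ and $\{\varphi<0\}$ are connected.}

\begin{theorem}[{\cite[Theorem 5.2]{KM}}]
\label{Tgroup}
Under Assumption \ref{Ag}, we have $\sigma_1(\Sigma)=1$ and $\firsteigen=\Coord$.
\end{theorem}
\begin{proof}
For a flat disk this follows from Fourier series, so assume $\Sigma$ is not flat. Let $W$ be the $G$-invariant space of elements of $\firsteigen$ orthogonal to $\Coord$ in $L^2(\partial\Sigma)$. It suffices to show that $W=\{0\}$. For then $\firsteigen$ is not orthogonal to $\Coord$, so $\sigma_1=1$ and $\firsteigen=\Coord\oplus W=\Coord$. Let $u\in W$.

\emph{Step 1: $u$ is $H$-invariant.} Let $\rho\in H$ be a reflection in a plane, and suppose $v=u-u\circ\rho\in W$ is nonzero. The set $\{v>0\}$ misses the mirror and is connected by Lemma \ref{Lcourant}, so it lies on one side. Its reflection $\{v<0\}$ lies on the other. Thus $v\varphi\ge0$ for a nonzero linear function $\varphi$ vanishing on the mirror. By Lemma \ref{Lsign}, this contradicts $v\in W$.

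\emph{Step 2: $u$ is $G$-invariant.} Let $G=2{*}m$, and suppose $v=u-u\circ R\in W$ is nonzero. Each of the functions $f=v$ and $f=x_3$ is $H$-invariant and $R$-odd. In each case $\{f>0\}$ is connected, by Lemma \ref{Lcourant} and by the two-piece property respectively. Its image $S\cap\{f>0\}$ under $\pi_H$ therefore lies in one component of $S\setminus L$. By Lemma \ref{Lwalls}(i), $S\cap\{f<0\}$ lies in the other. So $vx_3$ does not change sign on $S$, nor on $\Sigma$. Lemma \ref{Lsign} again contradicts $v\in W$.

\emph{Step 3: $u=0$.} Otherwise $u$ descends to a continuous function $\bar u$ on $P$. By Lemmas \ref{Lcourant} and \ref{Lwalls}(ii), the sets $\{\bar u>0\}$ and $\{\bar u<0\}$ are connected, and each contains an interior point of an edge with any given label. By Lemma \ref{Larcs}, two points divide $\partial P$ into an arc where $\bar u\ge0$ and an arc where $\bar u\le0$. Each arc then contains an interior point of an edge with any given label.

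Let the two points lie on $e_i$ and $e_j$, with $i\le j$. One arc lies in the chain $e_i,\dots,e_j$, and the other lies in the chain $e_j,\dots,e_n,e_1,\dots,e_i$. So both chains carry every label, contrary to Assumption \ref{Ag}(b).
\end{proof}

\begin{thebibliography}{99}

\bibitem{CG} O. Chodosh and M. Gianocca, arXiv preprint on embedded genus zero free boundary minimal surfaces (2026); cited as described in \cite[Section 1]{PZ}.

\bibitem{ChoeSoret} J. Choe and M. Soret, \emph{First eigenvalue of symmetric minimal surfaces in $\Sph^3$}, Indiana Univ. Math. J. \textbf{58} (2009), 269--281.

\bibitem{Fenchel} W. Fenchel, \emph{\"Uber Kr\"ummung und Windung geschlossener Raumkurven}, Math. Ann. \textbf{101} (1929), 238--252.

\bibitem{FraserLi} A. Fraser and M. Li, \emph{Compactness of the space of embedded minimal surfaces with free boundary in three-manifolds with nonnegative Ricci curvature and convex boundary}, J. Differential Geom. \textbf{96} (2014), 183--200.

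\bibitem{FraserSchoen} A. Fraser and R. Schoen, \emph{Sharp eigenvalue bounds and minimal surfaces in the ball}, Invent. Math. \textbf{203} (2016), 823--890.

\bibitem{Humphreys} J. E. Humphreys, \emph{Reflection Groups and Coxeter Groups}, Cambridge University Press, 1990.

\bibitem{KapLi} N. Kapouleas and M. Li, \emph{Free boundary minimal surfaces in the unit three-ball via desingularization of the critical catenoid and the equatorial disc}, J. Reine Angew. Math. \textbf{776} (2021), 201--254.

\bibitem{KM} R. Kusner and P. McGrath, \emph{On Steklov eigenspaces for free boundary minimal surfaces in the unit ball}, arXiv:2011.06884.

\bibitem{LM} V. Lima and A. Menezes, \emph{A two-piece property for free boundary minimal surfaces in the ball}, Trans. Amer. Math. Soc. \textbf{374} (2021), 1661--1686.

\bibitem{McGrath} P. McGrath, \emph{A characterization of the critical catenoid}, Indiana Univ. Math. J. \textbf{67} (2018), 889--897.

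\bibitem{MontielRos} S. Montiel and A. Ros, \emph{Minimal immersions of surfaces by the first eigenfunctions and conformal area}, Invent. Math. \textbf{83} (1986), 153--166.

\bibitem{Nitsche} J. C. C. Nitsche, \emph{Stationary partitioning of convex bodies}, Arch. Rational Mech. Anal. \textbf{89} (1985), 1--19.

\bibitem{PZ} D. Parise and J. J. Zhu, \emph{Uniqueness of free boundary minimal annuli}, arXiv:2609.17512.

\bibitem{Seo} D.-H. Seo, \emph{Sufficient symmetry conditions for free boundary minimal annuli to be the critical catenoid}, arXiv:2112.11877.

\bibitem{Souam} R. Souam, \emph{Remarks on the critical catenoid and an overdetermined eigenvalue problem in $\Sph^2$}, arXiv:2610.06386.

\end{thebibliography}

\end{document}
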